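\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsmath, bm}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rank}{rank}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\kk}{\Bbbk}
\newcommand{\la}{{\bm\lambda}}
\newcommand{\muu}{{\bm\mu}}
\newcommand{\nuu}{{\bm\nu}}
\newcommand{\VIC}{\mathrm{VIC}}

\title[Stable decompositions by row reduction]{Stable decompositions for the finite general linear groups by row reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gan and Watterlond that the multiplicities in the permutation representation on $\GL_n(\F_q)/\GL_{n-m}(\F_q)$ are constant for $n\geqslant 3m$. Two facts of elementary linear algebra, together with Pieri's rule, take the place of the branching rule of Thoma and Zelevinsky. The same argument gives representation stability for finitely generated VIC-modules and shows that the bound $3m$ is sharp.
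\end{abstract}

\maketitle

\section{Introduction} \label{introduction}

Fix a finite field $\F_q$ and put $G_n=\GL_n(\F_q)$, with the usual inclusions $G_0\subset G_1\subset\cdots$. All representations are over an algebraically closed field $\kk$ of characteristic zero, and $\kk[X]$ denotes the permutation representation on a set $X$. Gan and Watterlond \cite{GW} proved that the decomposition of $\kk[G_n/G_{n-m}]$ into irreducibles has the same form for all $n\geqslant 3m$. The purpose of this paper is to give a simpler proof. We begin with the notation needed for the statement.

The irreducible characters of $G_n$ are due to Green \cite{Green}, and we index them as in \cite[\S9]{Zelevinsky}. Let $\CC$ be the set of isomorphism classes of cuspidal irreducible representations of the groups $G_d$ with $d\geqslant 1$, and put $\mathrm{d}(\rho)=d$ when $\rho$ is a representation of $G_d$. By a \emph{label} we mean a partition-valued function $\la$ on $\CC$ for which
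\begin{equation*}
\|\la\|=\sum_{\rho\in\CC}\mathrm{d}(\rho)\,|\la(\rho)|
\end{equation*}
is finite. The labels with $\|\la\|=n$ index the irreducible representations $\varphi(\la)$ of $G_n$.

Denote by $\iota\in\CC$ the trivial representation of $G_1$. We always write $\lambda_1\geqslant\lambda_2\geqslant\cdots$ for the parts of $\la(\iota)$, padded with zeros, and likewise for other letters. When $n\geqslant\|\la\|+\lambda_1$, let $\la[n]$ be the label obtained from $\la$ by replacing $\la(\iota)$ with
\begin{equation*}
(n-\|\la\|,\lambda_1,\lambda_2,\ldots).
\end{equation*}
For smaller $n$, the label $\la[n]$ is undefined and we put $\varphi(\la[n])=0$. Each irreducible representation of $G_n$ is $\varphi(\la[n])$ for exactly one $\la$.

\begin{definition}
Given a representation $V_n$ of $G_n$ for each $n\geqslant m$, let $c_n(\la)$ be the multiplicity of $\varphi(\la[n])$ in $V_n$, taken to be $0$ when $\la[n]$ is undefined. The sequence $\{V_n\}$ is \emph{multiplicity stable} if, for some $N\geqslant m$, one has $c_n(\la)=c_N(\la)$ for all $n\geqslant N$ and all labels $\la$. The least such $N$ is its \emph{multiplicity stability degree}.
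\end{definition}

\begin{theorem}[Gan--Watterlond] \label{main theorem}
For every $m\geqslant 0$, the representations $V_n=\kk[G_n/G_{n-m}]$, $n\geqslant m$, form a multiplicity stable sequence whose multiplicity stability degree is at most $3m$.
\end{theorem}

The proof in \cite{GW} starts from the rule for restriction from $G_n$ to $G_{n-1}$, due to Thoma \cite[Satz 2]{Thoma} and Zelevinsky \cite[Corollary 13.8]{Zelevinsky}. It iterates this rule $m$ times and constructs a bijection between the resulting sets of zigzag paths of labels. The branching rule is a substantial theorem beyond the classification of the irreducible representations, and we do not use it. The only result about $G_n$ that we quote is Pieri's rule for parabolic induction, which comes with the labelling. The rest is linear algebra:
\begin{itemize}
\item since row rank equals column rank, $c_n(\la)=0$ when $\|\la\|>2m$;
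\item by row reduction, $c_n(\la)$ is constant for $n\geqslant\|\la\|+m$.
\end{itemize}
The number $3m$ thus arises as $2m+m$.

The plan of bounding $\|\la\|$ and then comparing coinvariants by induction on $\|\la\|$ is that of Church, Ellenberg and Farb \cite[Proposition 3.3.3]{CEF} for the symmetric groups. It was carried over to $G_n$ in \cite[Proposition 4.1]{GW-VI}. In \cite{GW}, however, the bound on $\|\la\|$ is itself obtained from the branching rule. We get it instead by exchanging covectors for vectors, a classical device which Harman and Snowden \cite{HS} have used in a related setting. Further comparisons are made in Section \ref{remarks}.

Theorem \ref{main theorem} was applied in \cite{GW} to the category $\VIC$ of Putman and Sam \cite{PS}. This is the category of finite dimensional $\F_q$-vector spaces in which a morphism is a linear injection together with a chosen complement to its image. A \emph{$\VIC$-module} is a functor $W$ from $\VIC$ to $\kk$-vector spaces. It is \emph{finitely generated} if it is a quotient of a finite direct sum of the modules $P(m)=\kk[\Hom_{\VIC}(\F_q^m,-)]$. The space $W_n=W(\F_q^n)$ is a representation of $G_n$, and the decomposition $\F_q^{n+1}=\F_q^n\oplus\F_q$ gives a $G_n$-equivariant map $\phi_n:W_n\to W_{n+1}$.

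\begin{definition}[\cite{CF, GW-VI}]
The sequence $\{W_n,\phi_n\}$ is \emph{representation stable} if:
\begin{itemize}
\item[(RS1)] $\phi_n$ is injective for large $n$;
\item[(RS2)] $\phi_n(W_n)$ generates the $G_{n+1}$-representation $W_{n+1}$ for large $n$;
\item[(RS3)] $\{W_n\}$ is multiplicity stable.
\end{itemize}
\end{definition}

\begin{theorem}[Gan--Watterlond] \label{VIC theorem}
A $\VIC$-module $W$ is finitely generated exactly when all $W_n$ are finite dimensional and $\{W_n,\phi_n\}$ is representation stable. In that case, $\dim W_n$ agrees for large $n$ with a polynomial in $q^n$ with rational coefficients.
\end{theorem}

Section \ref{section Pieri} contains the whole proof of Theorem \ref{main theorem}. In Section \ref{section VIC} we check that the same lemmas give Theorem \ref{VIC theorem}.

\section{Pieri's rule for finite general linear groups} \label{section Pieri}

\subsection{Pieri's rule}
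For $0\leqslant a\leqslant n$, let $X_{a,n}$ be the set of $n\times a$ matrices of rank $a$ over $\F_q$. The group $G_n$ acts transitively on it from the left, and $G_a$ acts freely from the right. For a label $\la$ with $\|\la\|=a$, put
\begin{equation*}
M_n(\la)=\kk[X_{a,n}]\otimes_{G_a}\varphi(\la).
\end{equation*}
Grouping the matrices by column space shows that $M_n(\la)$ is the parabolically induced representation $\Ind_Q^{G_n}\varphi(\la)$. Here $Q$ is the stabilizer of the subspace $\F_q^a\subset\F_q^n$, acting on $\varphi(\la)$ through the restriction map $Q\to G_a$.

The labelling in \cite[\S9]{Zelevinsky} identifies $\varphi(\la)$ with the tensor product of the Schur functions $s_{\la(\rho)}$, parabolic induction with multiplication, and the trivial representation of $G_r$ with $s_{(r)}$ in the factor indexed by $\iota$. The classical Pieri rule \cite[I, (5.16)]{Macdonald} therefore reads as follows; see also \cite[\S2.5]{GW-VI}.

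\begin{fact}[Pieri's rule] \label{Pieri}
The representation $M_n(\la)$ is multiplicity free. Its constituents are the $\varphi(\nuu)$ such that $\|\nuu\|=n$, the labels $\nuu$ and $\la$ agree away from $\iota$, and $\nu_1\geqslant\lambda_1\geqslant\nu_2\geqslant\lambda_2\geqslant\cdots$.
\end{fact}

\begin{notation}
Write $\muu\preceq\la$ if $\muu$ and $\la$ agree away from $\iota$ and $\lambda_1\geqslant\mu_1\geqslant\lambda_2\geqslant\mu_2\geqslant\cdots$. One such $\muu$ is $\la$ itself, and all others satisfy $\|\muu\|<\|\la\|$.
\end{notation}

\begin{lemma} \label{triangular}
Let $\|\la\|\leqslant n$. Then $M_n(\la)$ embeds in $\bigoplus_{\muu\preceq\la}\varphi(\muu[n])$, and the two are isomorphic if $\la[n+1]$ is defined.
\end{lemma}

\begin{proof}
Substituting $\nuu=\muu[n]$ in Fact \ref{Pieri}, we see that $M_n(\la)$ is the sum of the $\varphi(\muu[n])$ over those $\muu\preceq\la$ with $n-\|\muu\|\geqslant\lambda_1$. Suppose $\la[n+1]$ is defined. For $\muu\neq\la$ the inequality is automatic, since $n-\|\muu\|\geqslant n+1-\|\la\|\geqslant\lambda_1$. For $\muu=\la$ it fails only when $\varphi(\la[n])=0$.
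\end{proof}

\subsection{Proof of Theorem \ref{main theorem}}
Fix $m$. For $n\geqslant m$, let $L_n\subset G_n$ consist of the block diagonal matrices $\mathrm{diag}(1_m,g)$ with $g\in G_{n-m}$. This subgroup is conjugate to $G_{n-m}$, so $V_n\cong\kk[G_n/L_n]$. By Frobenius reciprocity, $c_n(\la)$ is the dimension of the space of $L_n$-invariants of $\varphi(\la[n])$, or equivalently of its space of $L_n$-coinvariants.

\begin{lemma} \label{weight}
If $c_n(\la)\neq 0$, then $\|\la\|\leqslant 2m$.
\end{lemma}

\begin{proof}
Let $G_n$ act on pairs $(A,B)$ of matrices over $\F_q$, of sizes $n\times m$ and $m\times n$, by $g(A,B)=(gA,Bg^{-1})$. The pair formed by the first $m$ columns and the first $m$ rows of $1_n$ has stabilizer $L_n$. Hence $V_n$ embeds in the permutation representation on pairs.

An element $g$ fixes as many row vectors as column vectors, namely $q^{n-\rank(g-1)}$. It therefore fixes as many pairs as it fixes $n\times 2m$ matrices under left multiplication. The two permutation representations have the same character, so $V_n$ also embeds in the one on $n\times 2m$ matrices.

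An $n\times 2m$ matrix of rank $a$ has the same stabilizer as any of its $n\times a$ submatrices of rank $a$, so its orbit is isomorphic to $X_{a,n}$. Thus $\varphi(\la[n])$ occurs in $\kk[X_{a,n}]=\kk[X_{a,n}]\otimes_{G_a}\kk[G_a]$ for some $a\leqslant 2m$, and hence in some $M_n(\nuu)$ with $\|\nuu\|=a$. Lemma \ref{triangular} gives $\la\preceq\nuu$, so $\|\la\|\leqslant 2m$.
\end{proof}

\begin{lemma} \label{orbits}
If $n\geqslant a+m$, then appending a zero row gives an isomorphism of right $G_a$-sets $L_n\backslash X_{a,n}\to L_{n+1}\backslash X_{a,n+1}$.
\end{lemma}

\begin{proof}
The map is well defined and commutes with right multiplication. The group $L_n$ acts by arbitrary row operations on the last $n-m$ rows, so each orbit contains exactly one matrix in which these rows are in reduced row echelon form. The same holds for $n+1$. An echelon form with $a$ columns has at most $a\leqslant n-m$ nonzero rows, so appending a zero row is a bijection between the two sets of representatives.
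\end{proof}

We now show, by induction on $a=\|\la\|$, that
\begin{equation} \label{claim}
c_n(\la)=c_{n+1}(\la)\quad\text{whenever } n\geqslant\|\la\|+m.
\end{equation}
If $\la[n+1]$ is undefined, both sides are $0$. Otherwise, Lemma \ref{triangular} gives $M_t(\la)\cong\bigoplus_{\muu\preceq\la}\varphi(\muu[t])$ for both $t=n$ and $t=n+1$. Taking $L_t$-coinvariants, we obtain
\begin{equation} \label{sum}
\dim\bigl(\kk[L_t\backslash X_{a,t}]\otimes_{G_a}\varphi(\la)\bigr)=\sum_{\muu\preceq\la}c_t(\muu)\qquad(t=n,\ n+1).
\end{equation}
The left side is the same for the two values of $t$, by Lemma \ref{orbits}. So is every term on the right with $\muu\neq\la$, by induction (there are no such terms when $a=0$). Hence so is the remaining term $c_t(\la)$, which proves \eqref{claim}.

Finally, let $n\geqslant 3m$. If $\|\la\|\leqslant 2m$, then $c_n(\la)=c_{n+1}(\la)$ by \eqref{claim}. If $\|\la\|>2m$, then both numbers vanish by Lemma \ref{weight}. Theorem \ref{main theorem} follows. \qed

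\section{Application to VIC-modules} \label{section VIC}

\subsection{Notations}
For $a\leqslant n$, let $e\in X_{a,n}$ consist of the first $a$ columns of $1_n$, and let $H_{a,n}\subset G_n$ be its stabilizer, that is, the kernel of $Q\to G_a$. A group written as a subscript denotes coinvariants. If $\|\la\|=a$ and $U$ is a representation of $G_n$, Frobenius reciprocity gives
\begin{equation} \label{reciprocity}
\Hom_{G_n}(M_n(\la),U)\cong\Hom_{G_a}(\varphi(\la),U_{H_{a,n}}).
\end{equation}
For a $\VIC$-module $W$, the map $\phi_n$ induces a $G_a$-equivariant map
\begin{equation*}
\phi_{a,n}:(W_n)_{H_{a,n}}\longrightarrow(W_{n+1})_{H_{a,n+1}}.
\end{equation*}

\subsection{Proof of Theorem \ref{VIC theorem}}
For $n\geqslant m$, the group $G_n$ acts transitively on $\Hom_{\VIC}(\F_q^m,\F_q^n)$, and the standard morphism has stabilizer $L_n$. Thus $P(m)_n=\kk[G_n/L_n]$. It is a formal consequence of transitivity that $W$ is finitely generated if and only if (RS2) holds and every $W_n$ is finite dimensional; see \cite[Proposition 5.2]{GL}.

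Let $W$ be finitely generated, and let $d_n(\la)$ be the multiplicity of $\varphi(\la[n])$ in $W_n$. By Lemma \ref{weight}, there is an integer $b$ such that $d_n(\la)=0$ for all $n$ when $\|\la\|>b$. Only finitely many labels have $\|\la\|\leqslant b$.

Fix $a$. For the module $P(m)$, the bijection $H_{a,n}\,gL_n\mapsto L_n\,g^{-1}e$ identifies $\phi_{a,n}$ with the linear extension of the map in Lemma \ref{orbits}. Surjectivity passes to direct sums and quotients, so $\phi_{a,n}$ is surjective for $W$ when $n$ is large. Since the dimensions are finite, it is eventually bijective.

By \eqref{reciprocity} and Lemma \ref{triangular}, each sum $\sum_{\muu\preceq\la}d_n(\muu)$ is therefore eventually constant. By induction on $\|\la\|$, so is each $d_n(\la)$. As only finitely many labels occur, (RS3) holds.

Suppose $\varphi(\la[n])$ occurs in $\ker\phi_n$, and put $a=\|\la\|\leqslant b$. It also occurs in $M_n(\la)$, so $(\ker\phi_n)_{H_{a,n}}\neq 0$ by \eqref{reciprocity}. Taking coinvariants is exact, so $\phi_{a,n}$ is not injective. This can happen for only finitely many $n$, which proves (RS1).

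Lastly, if $\|\la\|=a$ and $n\geqslant 2a$, Lemma \ref{triangular} gives
\begin{equation*}
\sum_{\muu\preceq\la}\dim\varphi(\muu[n])=\frac{\dim\varphi(\la)}{|G_a|}\prod_{i=0}^{a-1}(q^n-q^i).
\end{equation*}
By induction on $a$, each $\dim\varphi(\la[n])$ is eventually a polynomial in $q^n$ with rational coefficients. By (RS3), the same is true of $\dim W_n$. \qed

\subsection{Remarks} \label{remarks}
We close with the sharpness of the bound and the sources of the argument.

(i) The multiplicity stability degree in Theorem \ref{main theorem} is exactly $3m$. To see this, we may assume $m\geqslant 1$. Take $n=3m-1$ and $a=2m$, and let $\la$ be $(m,m)$ at $\iota$ and empty elsewhere. Since $a\leqslant n$ and $\la[n+1]$ is defined, \eqref{sum} still holds. The echelon representatives show that $L_{n+1}\backslash X_{a,n+1}$ is the disjoint union of $L_n\backslash X_{a,n}$ and the $G_a$-set $Y$ of orbits whose last $2m$ rows are independent. Taking the first $m$ rows identifies $Y$ with the set of all $m\times 2m$ matrices.

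By Fact \ref{Pieri}, $\varphi(\la)$ occurs in the permutation representation on the $m$-dimensional subspaces of $\F_q^{2m}$. The stabilizer of a matrix of rank $m$ in $Y$ preserves such a subspace, namely the kernel, so it fixes a nonzero vector of $\varphi(\la)$. Hence $\kk[Y]\otimes_{G_a}\varphi(\la)\neq 0$, and \eqref{sum} shows that $c_{3m-1}(\muu)\neq c_{3m}(\muu)$ for some $\muu$.

(ii) That vectors and covectors afford isomorphic permutation representations is a case of Brauer's permutation lemma. Harman and Snowden \cite[\S1.4(c)]{HS} use the corresponding Fourier transform to identify the Levi and parabolic versions of their interpolation categories, and Lemma \ref{weight} is a counterpart of this for a single $G_n$. The constituents of $\kk[X_{a,n}]$ are well known; see \cite[\S3]{GW-VI} and \cite[Proposition 3.5]{GLT}.

(iii) The map of Lemma \ref{orbits} appears, in terms of double cosets, in \cite[\S3]{GW}. There it is shown to be surjective for $n\geqslant a+m+\min(a,m)$, by an argument from \cite{GL}.

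(iv) Given Lemmas \ref{weight} and \ref{orbits}, the proof of \cite[Proposition 4.1]{GW-VI} would yield the range $n\geqslant 4m$. For the symmetric groups, the corresponding loss is avoided in \cite[\S3.2--3.3]{CEF} by a separate bound on $\lambda_1$. No such bound is needed here, because the isomorphism in Lemma \ref{triangular} already holds one step before $\la[n]$ is defined.

\end{document}
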